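\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\Ric}{\operatorname{Ric}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}
\title{On the Spherical Symmetry of Static Stars in All Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the fluid ball conjecture, in every dimension $n\ge 3$, for
the equations of state that are at least as stiff as the
$n$-dimensional version of Buchdahl's. That is, an asymptotically flat
static perfect fluid body of finite extent satisfying
$\frac{p(\rho+p)}{\rho^2}\frac{d\rho}{dp}\le\frac{n+2}{2n}$ is
rotationally symmetric. Stars of constant density are included, and so
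are stars with a stiff core and a soft envelope. The Cotton tensor of
the three-dimensional theory is replaced by the $3$-tensor that Cao and
Chen used to classify Bach-flat shrinking Ricci solitons.
\end{abstract}

\maketitle

\section{The results}

Let $(M^n,g)$, $n\ge3$, be a complete connected Riemannian manifold and
$V$ a positive function on it. The spacetime metric $-V^2dt^2+g$ solves
the Einstein equations for a perfect fluid at rest, with density $\rho$
and pressure $p$, if
\begin{equation}\label{static}
R_{ij}=\frac{\nabla_i\nabla_jV}{V}+\frac{\rho-p}{n-1}\,g_{ij},\qquad
\Delta V=\frac{(n-2)\rho+np}{n-1}\,V .
\end{equation}
We call a solution $(M^n,g,V)$ a {\it static star} if the following
three conditions hold.

\smallskip
(S1) Outside a compact set, $M$ is diffeomorphic to the exterior of a
ball in $\mathbb R^n$, and for some constant $m$,
$$g_{ij}=\Big(1+\frac{2m}{n-2}|x|^{2-n}\Big)\delta_{ij}+O_2(|x|^{1-n}),
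\qquad V=1-m|x|^{2-n}+O_2(|x|^{1-n}).$$

(S2) The density and the pressure are functions of the value $v$ of
$V$. There is a number $V_s$, with $V_c:=\min V<V_s<1$, such that both
vanish for $v\ge V_s$, and both are smooth, positive and bounded on
$[V_c,V_s)$. The pressure is continuous and obeys Euler's equation
\begin{equation}\label{euler}
p'=-(\rho+p)/v .
\end{equation}

(S3) $g$ and $V$ are of class $C^{1,1}$, and are smooth off the set
$\{V=V_s\}$.

\smallskip\noindent
This is the usual model of an isolated body of finite extent, and
$\rho$ may jump at its surface $\{V=V_s\}$. By \eqref{euler}, the
density inside the star is a function $\rho(p)$ of the pressure, called
the {\it equation of state}. Conversely, Euler's equation makes $\rho$
and $p$ functions of $V$ for any connected body with an equation of
state. We write $p_c=p(V_c)$ and $\rho_c=\rho(V_c)$.

The {\it fluid ball conjecture} asserts that static stars are
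spherically symmetric (see \cite{Yau, CLR}). For $n=3$ it has been
studied extensively. Masood-ul-Alam \cite{M87} brought the positive
mass theorem to bear on it, and Lindblom \cite{Li} settled the case of
constant density. Beig and Simon \cite{BS}, and then Lindblom and
Masood-ul-Alam \cite{LM}, treated equations of state obeying certain
differential inequalities. Later, Masood-ul-Alam \cite{M07} gave a
proof for nondecreasing $\rho(p)$. These works depend on divergence
identities for the Cotton tensor, of a type going back to Robinson
\cite{Ro}, which use the absence of Weyl curvature in dimension three.

Much less is known for $n\ge4$. Static vacuum black holes are
spherically symmetric in all dimensions \cite{GIS}, but the rigidity
theorems for fluids that we know of start from a hypothesis on the
conformal curvature, such as local conformal flatness \cite{KO} or half
conformal flatness \cite{LS}. To our knowledge the conjecture has been
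open for $n\ge 4$ even for stars of constant density.

We prove it in all dimensions under one first order condition on the
equation of state.

\begin{theorem}\label{t1}
Let $(M^n,g,V)$, $n\ge3$, be a static star such that
\begin{equation}\label{stiff}
\frac{p(\rho+p)}{\rho^2}\,\frac{d\rho}{dp}\le\frac{n+2}{2n}
\end{equation}
for $0<p<p_c$. Then $M$ is diffeomorphic to $\mathbb R^n$, and $g$ and
$V$ are invariant under $O(n)$. The fluid fills a ball, outside which
the solution is the Schwarzschild--Tangherlini solution.
\end{theorem}

For $n=3$, equality in \eqref{stiff} holds for Buchdahl's equation of
state \cite{Bu}, the relativistic polytrope of index $5$. In the
Newtonian limit, \eqref{stiff} says that the adiabatic exponent is at
least the Sobolev exponent $2n/(n+2)$. The inequality is in fact needed
only in the inner part of the star. To state this, put
\begin{equation}\label{b}
b(v)=v\Big(1+\frac{2n}{n-2}\,\frac{p}{\rho}\Big),\qquad V_c\le v<V_s .
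\end{equation}

\begin{theorem}\label{t2}
Let $(M^n,g,V)$, $n\ge3$, be a static star for which $\max\{b,1\}$ is a
nonincreasing function of $v$. Then the conclusions of
Theorem \ref{t1} hold.
\end{theorem}

Nothing is assumed about the topology of $M$, the critical points of
$V$, the sign of $d\rho/dp$, or the existence of a spherical star with
the same equation of state.

The method comes from the work of Cao and Chen \cite{CC1, CC2} on Ricci
solitons. They associate with the potential function a $3$-tensor
$D_{ijk}$ that is algebraic in the Ricci tensor and the gradient of the
potential. Its square norm appears in a divergence identity, and it
also measures how far the level sets are from those of a warped
product. We form the same tensor from $V$. At regular points of $V$ it
satisfies
$$V^2|D|^2=\frac{2|\nabla V|^4}{(n-2)^2}\Big|h-\frac{H}{n-1}g_\Sigma\Big|^2
+\frac{\big|\nabla^\Sigma|\nabla V|^2\big|^2}{2(n-1)(n-2)},$$
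where $h$ and $H$ are the second fundamental form and the mean
curvature of the level set $\Sigma$ (Proposition \ref{norm}). For
suitable functions $w$ of one variable, $|D|^2$ enters with a positive
sign into the Laplacian of $|\nabla V|^2-w(V)$, and the Weyl tensor
does not enter at all (Proposition \ref{ident}). Hence $D=0$ as soon as
$w(V)$ touches $|\nabla V|^2$ from above at a regular point. We lower a
one-parameter family of such functions as far as possible
(Lemma \ref{slide}). If no such contact occurs, the last member of the
family produces a conformal metric with zero mass and with scalar
curvature that is nonnegative and not identically zero. This
contradicts the positive mass theorem (Lemma \ref{contact}).

\begin{remark}
Two parts of this plan are taken from the three-dimensional theory
\cite{M87, Li, BS, LM}: comparing $|\nabla V|^2$ with solutions of the
spherical equations, and using a conformal factor that depends on $V$,
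as Bunting and Masood-ul-Alam \cite{BM} did in vacuum. Cederbaum, Cogo,
Leandro and dos Santos \cite{CCLS} used the Cao--Chen tensor to extend
Robinson's vacuum identity to higher dimensions. Related arguments for
the Bryant soliton can be found in \cite{Br, CL}. What we add is the
$n$-dimensional identity in the presence of matter, the factorization
\eqref{factor}, and the sliding argument for the truncated system
\eqref{ode}.
\end{remark}

\begin{remark}
We do not prove the conjecture for arbitrary equations of state. Stars
in which \eqref{stiff} fails near the center are in general not
covered, and for them the problem remains open when $n\ge4$. For $n=3$
and nondecreasing $\rho(p)$, the symmetry in our theorems is already
given by \cite{M07}.
\end{remark}

\begin{corollary}\label{c1}
A static star of dimension $n\ge3$ is spherically symmetric in each of
the following cases:

\medskip
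(i) the density is constant inside the star;

\medskip
(ii) $p=\kappa\rho^\gamma$, with constants $\kappa>0$ and
$\gamma\ge\frac{2n}{n+2}(1+p_c/\rho_c)$;

\medskip
(iii) for some $p_0\in(0,p_c)$, the inequality \eqref{stiff} holds for
$p>p_0$ and the opposite inequality holds for $p<p_0$.
\end{corollary}

In Section 5 we also show that the constant in \eqref{stiff} is a true
threshold: beyond it there are no stars. For $n=3$ this is known (see
Simon \cite{Si}).

\begin{theorem}\label{t3}
Every static star satisfies $\sup b>1$. In particular, there is no
static star with
$\frac{p(\rho+p)}{\rho^2}\frac{d\rho}{dp}\ge\frac{n+2}{2n}$ for all
$0<p<p_c$.
\end{theorem}

\section{Preliminaries}

Throughout, $(M^n,g,V)$ is a static star. Functions of $v$ are also
regarded as functions on $M$, by composition with $V$, and a prime
denotes $d/dv$. We write
$$Q=|\nabla V|^2,\qquad \sigma=\frac{(n-2)\rho+np}{n-1}\,v .$$
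Thus $\Delta V=\sigma\ge0$, and the trace of \eqref{static} gives
$R=2\rho$.

\begin{lemma}\label{basic}
(i) $V<1$, and the set $\{V\le v\}$ is compact for $v<1$.

(ii) The set $\{V>v\}$ is connected for $V_c\le v<1$.

(iii) The function $v\mapsto\max_{\{V=v\}}Q$ has a positive lower bound
on each compact subset of $(V_c,V_s]$.

(iv) The set $\{V=V_c\}$ has measure zero.
\end{lemma}

\begin{proof}
The function $V$ is subharmonic, nonconstant, and tends to $1$ at
infinity. This gives (i). It also shows that $\{V>v\}$ has no bounded
component, and (ii) follows because $M$ has one end. For (iii), choose
a coordinate ball in $\{V<v\}$ whose boundary meets $\{V=v\}$. By
Hopf's lemma, $\nabla V\ne0$ at the point of contact. Near that point
$Q$ is bounded below and $V$ takes all values close to $v$. Finally,
$\nabla^2V=0$ almost everywhere on any level set, whereas $\Delta V>0$
on $\{V=V_c\}$. This gives (iv).
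\end{proof}

\begin{lemma}\label{lb}
The function $b$ satisfies $\liminf_{v\uparrow V_s}b=V_s<1$ and
$$b'=\frac{2n}{n-2}\Big(\frac{p(\rho+p)}{\rho^2}\,\frac{d\rho}{dp}-\frac{n+2}{2n}\Big).$$
\end{lemma}

\begin{proof}
If $p/\rho$ had a positive lower bound near $V_s$, then \eqref{euler}
would give $|p'|\le Cp$ there. Since $p(V_s)=0$, the pressure would
vanish near $V_s$, contrary to (S2). The formula for $b'$ follows from
$$v\,(p/\rho)'=-1-\frac p\rho+\frac{p(\rho+p)}{\rho^2}\,\frac{d\rho}{dp},$$
which is a consequence of \eqref{euler}.
\end{proof}

We use the positive mass theorem in the following form. {\it A smooth,
complete, asymptotically flat manifold of dimension $n\ge3$ with
nonnegative and integrable scalar curvature has nonnegative ADM mass.}
See Schoen and Yau \cite{SY1, SY2}, and Witten \cite{Wi} for spin
manifolds. We need a standard consequence for less regular metrics.

\begin{lemma}\label{pmt}
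Let $\tilde g$ be a $C^{1,1}$ metric on $M$ which, outside a compact
set, is smooth, scalar flat, and of the form
$\delta_{ij}+O_2(|x|^{1-n})$. If its scalar curvature satisfies
$\tilde R\ge0$ a.e., then $\tilde R=0$ a.e.
\end{lemma}

\begin{proof}
Suppose not. Put $a=4(n-1)/(n-2)$, and for a metric $\gamma$ let
$$E(\gamma)=\inf\Big\{\int_M\big(a|\nabla u|^2+R_\gamma u^2\big)\,d\mathrm{vol}_\gamma
\ :\ u-1\in C_c^\infty(M)\Big\}.$$
The Sobolev inequality shows that $E(\tilde g)>0$. Mollifying on a
fixed compact set, we obtain smooth metrics $g_j$ that converge to
$\tilde g$ in $W^{2,q}$ for every $q<\infty$. Their scalar curvatures
$R_j$ have support in a fixed compact set and converge to $\tilde R$ in
$L^q$. Hence, for large $j$, we have $E(g_j)>0$, and the negative part
of $R_j$ is small in $L^{n/2}$. As in \cite{SY1}, the infimum is then
realized by a positive solution of $a\Delta_{g_j} u=R_ju$ with
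$u=1+A|x|^{2-n}+O(|x|^{1-n})$. Integration by parts gives
$E(g_j)=-a(n-2)|\mathbb S^{n-1}|A$, so $A<0$. Since $g_j$ has mass
zero, the scalar flat metric $u^{4/(n-2)}g_j$ has mass $2A<0$. This is
a contradiction.
\end{proof}

To a function $\chi$ of $v$ we attach the quantities
\begin{equation}\label{NX}
N=\chi'+\frac{n-2}{2}\chi^2,\qquad \Xi=\frac{\rho}{n-1}-\sigma\chi,\qquad
\Lambda=\frac1{(n-2)v}-\chi .
\end{equation}
Where $\chi>0$, define $\beta$ by $\chi=\frac{2}{(n-2)(v+\beta)}$. For
$v<V_s$ we have $\sigma=\frac{n-2}{2(n-1)}\rho\,(v+b)$, and therefore
\begin{equation}\label{beta}
N=-\frac{n-2}{2}\chi^2\beta',\qquad
\Lambda=\frac{\beta-v}{(n-2)v(v+\beta)},\qquad
\Xi=\frac{\rho}{n-1}\,\frac{\beta-b}{v+\beta}.
\end{equation}
The first two formulas hold for all $v$, and $\Xi=0$ for $v\ge V_s$.
The function corresponding to $\beta\equiv1$ is
$$\chi_0=\frac{2}{(n-2)(1+v)} .$$

\begin{lemma}\label{conf}
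Let $\chi$ be continuous on $[V_c,1)$, locally Lipschitz on $(V_c,1)$,
$C^1$ on $(V_c,V_s)$, and equal to $\chi_0$ on $[V_s,1)$. Suppose that
$\chi'Q$ is bounded and that $\Xi\ge NQ$ a.e.\ on $M$. Then $\Xi=NQ$
a.e.\ on $M$.
\end{lemma}

\begin{proof}
Let $\tilde g=e^{2\phi}g$, where $\phi=\int_1^V\chi\,dv$. The field
$\nabla\phi=\chi\nabla V$ is continuous, vanishes on $\{V=V_c\}$, and
has locally bounded derivative on the complement, with a bound that is
uniform up to this set. So $\tilde g$ is $C^{1,1}$. Almost everywhere,
$$e^{2\phi}\tilde R=R-2(n-1)\Delta\phi-(n-1)(n-2)|\nabla\phi|^2=2(n-1)(\Xi-NQ).$$
On $\{V>V_s\}$ we have $\tilde R=0$ and
$e^{2\phi}=\big(\frac{1+V}{2}\big)^{4/(n-2)}$. By (S1), this gives
$\tilde g_{ij}=\delta_{ij}+O_2(|x|^{1-n})$. Now apply Lemma \ref{pmt}.
\end{proof}

\section{The tensor $D_{ijk}$ of a static star}

Let $T$ be the trace-free part of the Ricci tensor. By \eqref{static},
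\begin{equation}\label{T}
VT=\nabla^2V-\frac{\sigma}{n}\,g .
\end{equation}
The tensor of Cao and Chen \cite[(1.2)]{CC2} depends on the curvature
only through $T$. With $V$ as potential function it reads
$$D_{ijk}=\frac{T_{jk}\nabla_iV-T_{ik}\nabla_jV}{n-2}
+\frac{(g_{jk}T_{il}-g_{ik}T_{jl})\nabla_lV}{(n-1)(n-2)} .$$
The next statement is the static counterpart of
\cite[Proposition 3.1]{CC2}.

\begin{proposition}\label{norm}
At points where $Q>0$ and $V\neq V_s$,
\begin{equation}\label{n1}
|T|^2=\frac{n}{n-1}\,\frac{|T(\nabla V)|^2}{Q}+\frac{(n-2)^2}{2Q}|D|^2,
\end{equation}
and, if $\Sigma$ is the level set of $V$ through the point,
\begin{equation}\label{n2}
V^2|D|^2=\frac{2Q^2}{(n-2)^2}\Big|h-\frac{H}{n-1}g_\Sigma\Big|^2
+\frac{|\nabla^\Sigma Q|^2}{2(n-1)(n-2)} .
\end{equation}
\end{proposition}

\begin{proof}
Put $Y=T(\nabla V)$. The tensors $T_{jk}\nabla_iV-T_{ik}\nabla_jV$ and
$g_{jk}Y_i-g_{ik}Y_j$ have square norms $2Q|T|^2-2|Y|^2$ and
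$2(n-1)|Y|^2$, and their inner product is $-2|Y|^2$. This gives
\eqref{n1}. Take an orthonormal frame with $e_1=\nabla V/\sqrt Q$, and
let $T^\circ$ be the trace-free part of the restriction of $T$ to
$\Sigma$. Then
$$|T|^2-\frac{n}{n-1}|T(e_1)|^2=|T^\circ|^2+\frac{n-2}{n-1}\sum_{a\ge2}T_{1a}^2 .$$
By \eqref{T}, we have $VT^\circ=\sqrt Q\,(h-\frac{H}{n-1}g_\Sigma)$ and
$VT_{1a}=\nabla_aQ/(2\sqrt Q)$. Substituting these in \eqref{n1} gives
\eqref{n2}.
\end{proof}

Let $I\subset(V_c,1)$ be an open interval, and let $w$ and $\chi$ be
positive, locally Lipschitz functions on $I$ that are $C^1$ away from
$V_s$. Suppose that $\Lambda>0$, and define a positive function $\xi$
by
\begin{equation}\label{xi}
2\Lambda\xi=w\chi^2+\frac{2p}{(n-1)(n-2)} .
\end{equation}
We call $(w,\chi)$ a {\it comparison pair} on $I$ if, away from $V_s$,
\begin{equation}\label{pair}
w'=2\sigma-2(n-1)\xi\qquad\text{and}\qquad wN\ge\Xi .
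\end{equation}
These definitions are modeled on a spherical star. There $w=Q$ and
$(n-1)\xi=H\sqrt Q$, the metric $\tilde g$ of Lemma \ref{conf} is flat,
\eqref{xi} is the Gauss equation, and $wN=\Xi$.

\begin{lemma}\label{alg}
For a comparison pair, set
$$\Theta=\xi'-\frac{\xi}{v}+\frac{\rho+p}{n-1},\qquad
\mathcal E=w\Theta-\xi(\sigma-n\xi).$$
Then, away from $V_s$,
\begin{align}
\Lambda(\sigma-n\xi)&=\Xi-\frac n2w\chi^2,\label{center}\\
\Lambda\,\mathcal E&=(w\chi+\xi)(wN-\Xi).\label{factor}
\end{align}
In particular, $\mathcal E\ge0$.
\end{lemma}

\begin{proof}
By \eqref{NX}, we have $\Lambda\sigma=\Xi+\frac{np}{(n-1)(n-2)}$.
Together with \eqref{xi}, this gives \eqref{center}. Next, rewrite
\eqref{xi} as
\begin{equation}\label{gauss}
\frac12w\chi^2+\xi\chi=\frac1{n-2}\Big(\frac{\xi}{v}-\frac{p}{n-1}\Big).
\end{equation}
By \eqref{euler}, the derivative of the right side is
$\Theta/((n-2)v)$. Differentiating the left side, and using
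\eqref{pair} and the definition of $\Theta$, we find
$$\Lambda\Theta=\big(\sigma-(n-1)\xi\big)\chi^2+(w\chi+\xi)\chi'
+\chi\Big(\frac\xi v-\frac{\rho+p}{n-1}\Big).$$
Eliminating $\xi/v-p/(n-1)$ by means of \eqref{gauss} turns this into
$$\Lambda\Theta=(w\chi+\xi)N-\chi\Xi-\frac n2\xi\chi^2 .$$
Multiply by $w$ and subtract $\xi$ times \eqref{center}. The result is
\eqref{factor}.
\end{proof}

We now come to the divergence identity. It contains no derivative of
$\rho$, and so it remains valid across the surface of the star.

\begin{proposition}\label{ident}
Let $(w,\chi)$ be a comparison pair on $I$, and put $Z=Q-w(V)$. On the
open set $V^{-1}(I)\cap\{Q>0\}$ we have, in the sense of distributions,
\begin{multline}\label{main}
\frac12\Delta Z-\Big(\frac{\sigma-n\xi}{Q}+\frac1{2V}\Big)\langle\nabla V,\nabla Z\rangle-(n-1)\Theta Z\\
=\frac{(n-2)^2V^2}{2Q}|D|^2+\frac{n|\nabla Z|^2}{4(n-1)Q}+(n-1)\mathcal E .
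\end{multline}
\end{proposition}

\begin{proof}
On this open set $Z$ is locally Lipschitz and $\{V=V_s\}$ has measure
zero. We write Bochner's formula as
$$\div\Big(\frac12\nabla Q-\Delta V\,\nabla V\Big)=|\nabla^2V|^2-(\Delta V)^2+\Ric(\nabla V,\nabla V).$$
In this form it holds weakly for $g$ and $V$ of class $C^{1,1}$, as one
sees by smooth approximation in $W^{2,q}$. By \eqref{pair},
$$\frac12\nabla Z=\frac12\nabla Q-\sigma\nabla V+(n-1)\xi\nabla V,$$
and hence
\begin{equation}\label{boch}
\frac12\Delta Z=|\nabla^2V|^2-\sigma^2+\Ric(\nabla V,\nabla V)+(n-1)(\xi'Q+\xi\sigma).
\end{equation}
From \eqref{T} we obtain
$VT(\nabla V)=\frac12\nabla Z+\frac{n-1}{n}(\sigma-n\xi)\nabla V$. So
\eqref{n1} gives
\begin{multline*}
|\nabla^2V|^2=\frac{\sigma^2}{n}+\frac{n-1}{n}(\sigma-n\xi)^2
+\frac{\sigma-n\xi}{Q}\langle\nabla V,\nabla Z\rangle\\
+\frac{n|\nabla Z|^2}{4(n-1)Q}+\frac{(n-2)^2V^2}{2Q}|D|^2 .
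\end{multline*}
Also, by \eqref{static},
$$\Ric(\nabla V,\nabla V)=\frac{\langle\nabla V,\nabla Z\rangle}{2V}
+\Big(\rho+p-\frac{(n-1)\xi}{V}\Big)Q .$$
Insert the last two formulas in \eqref{boch}. The terms containing
neither $D$ nor $\nabla Z$ add up to
$$(n-1)\big(Q\Theta-\xi(\sigma-n\xi)\big)=(n-1)(\Theta Z+\mathcal E),$$
which proves \eqref{main}.
\end{proof}

\begin{proposition}\label{touch}
Let $(w,\chi)$ be a comparison pair on $I$, and let $U\subset V^{-1}(I)$
be open and connected. Suppose that $Q\le w(V)$ on $U$, with equality
at some point. Then $Q=w(V)$ on $U$, and $D=0$ on
$U\setminus\{V=V_s\}$.
\end{proposition}

\begin{proof}
At a zero of $Z$ we have $Q=w>0$, so \eqref{main} holds nearby. The
coefficients on its left side are bounded there, and its right side is
nonnegative by Lemma \ref{alg}. Since $Z\le0$, the left side remains
nonnegative if $\Theta$ is replaced by $|\Theta|$. The strong maximum
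principle for weak subsolutions \cite[Theorem 8.19]{GT} now shows that
the zero set of $Z$ is open. It is also closed in $U$, so $Z=0$ on $U$.
Then \eqref{main} forces $D=0$.
\end{proof}

\section{The proof of Theorem 1.1 and Theorem 1.2}

We first reduce the comparison to the compact set $\{V\le V_s\}$. Put
$\alpha=2(n-1)/(n-2)$.

\begin{lemma}\label{ext}
Let $C>0$. If $Q\le C(1-V^2)^\alpha$ on $\{V=V_s\}$, then the same
inequality holds on $\{V\ge V_s\}$.
\end{lemma}

\begin{proof}
For constants $\beta\ge1$ and $C'>0$, consider on $(V_s,1)$ the
functions
$$w=C'(\beta^2-v^2)^\alpha,\qquad \chi=\frac2{(n-2)(v+\beta)} .$$
They satisfy $N=\Xi=0$ and $\xi=\frac{2vw}{(n-2)(\beta^2-v^2)}$, and so
they form a comparison pair.

Now fix $\beta>1$. The function $Q/(\beta^2-V^2)^\alpha$ is at most $C$
on $\{V=V_s\}$, and it tends to zero at infinity. If its supremum $C'$
over $\{V\ge V_s\}$ exceeded $C$, it would be attained in the connected
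open set $\{V>V_s\}$. By Proposition \ref{touch}, the function would be
equal to $C'$ throughout that set, which is absurd. Thus
$Q\le C(\beta^2-V^2)^\alpha$, and we let $\beta\downarrow1$.
\end{proof}

For $C>0$, let $w=C(1-v^2)^\alpha$ and $\chi=\chi_0$ on $[V_s,1)$.
Continue these functions to $v<V_s$ by solving
\begin{equation}\label{ode}
w'=2\sigma-2(n-1)\xi,\qquad
\chi'=-\frac{n-2}{2}\chi^2+\frac{\Xi_+}{w},
\end{equation}
where $\xi$ is given by \eqref{xi} and $\Xi_+=\max\{\Xi,0\}$. On the
region $\{w>0,\ \Lambda>0\}$, the right sides are locally Lipschitz in
$(w,\chi)$, uniformly in $v$, and are bounded and continuous in
$v\in[V_c,V_s)$. So the solution is unique and depends continuously on
$C$.

Since $N=\Xi_+/w\ge0$, formula \eqref{beta} shows that $\beta$ is
nonincreasing, and hence $\beta\ge1$, as long as $w$ and $\chi$ are
positive. It follows that, as long as this is so, $(w,\chi)$ is a
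comparison pair, and that on $[V_c,V_s]$
\begin{equation}\label{bounds}
\chi\le\chi_0,\qquad \Lambda\ge K^{-1},\qquad
-K(1+w)\le w'\le K,\qquad -K\le\chi'\le K/w .
\end{equation}
Here $K$ is a constant that does not depend on $C$.

\begin{lemma}\label{slide}
There is a value of $C$ for which the solution $(w,\chi)$ is a
comparison pair on $(V_c,1)$, extends continuously to $V_c$, and
satisfies $Q\le w(V)$ on $M$. Moreover, $w$ is Lipschitz on
$[V_c,V_s]$, and at least one of the following holds:

\smallskip
(a) $Q=w(V)$ at some point of $\{V>V_c\}$;

\smallskip
(b) $w(V_c)=0$;

\smallskip
(c) $\chi(V_c)=0$.
\end{lemma}

\begin{proof}
Call $C$ {\it admissible} if the solution exists and is positive on the
closed interval $[V_c,V_s]$, and $Q<w(V)$ on $\{V\le V_s\}$. The
admissible values form an open set. By \eqref{bounds},
$$w\ge w(V_s)-K,\qquad \chi\ge\chi_0(V_s)-\frac{K}{w(V_s)-K}$$
when $w(V_s)>K$, and $w$ cannot blow up. So all large $C$ are
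admissible. Let $C_*$ be the smallest number such that every $C>C_*$ is
admissible. Lemma \ref{basic}(iii), applied at $v=V_s$, gives $C_*>0$.
By openness, $C_*$ itself is not admissible.

Let $C_j\downarrow C_*$, with solutions $(w_j,\chi_j)$. By
\eqref{bounds}, the $w_j$ are uniformly bounded and uniformly Lipschitz
on $[V_c,V_s]$. By Lemma \ref{basic}(iii), they have a uniform positive
lower bound on each compact subset of $(V_c,V_s]$, and so the $\chi_j$
are uniformly Lipschitz on such subsets. A subsequence therefore
converges on $(V_c,V_s]$ to the solution $(w,\chi)$ of \eqref{ode} with
$C=C_*$. The limit has $w>0$ and $\chi\ge0$, and $w$ is Lipschitz.

At a zero of $\chi$ in $(V_c,V_s)$, equation \eqref{ode} would give
$\chi'=\rho/((n-1)w)>0$, which is incompatible with $\chi\ge0$. Hence
$\chi>0$. Since $\beta$ is monotone, $\chi$ has a limit at $V_c$. The
inequality $Q\le w(V)$ holds on $\{V\le V_s\}$ by passage to the limit,
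and on the rest of $M$ by Lemma \ref{ext}. If (a), (b) and (c) all
failed, then $C_*$ would be admissible, because $Q=0$ on $\{V=V_c\}$.
\end{proof}

The hypothesis on the equation of state is used only in the next lemma.

\begin{lemma}\label{contact}
If $\max\{b,1\}$ is nonincreasing, then alternative (a) of
Lemma \ref{slide} holds.
\end{lemma}

\begin{proof}
Suppose that $Q<w(V)$ on $\{V>V_c\}$, so that (b) or (c) holds. Note
that $\xi$, $w'$ and $\Xi$ extend continuously to $V_c$.

\medskip
{\bf Claim 1}: $\Xi(V_c)\ge0$.

\medskip
In case (c), we have $\Xi(V_c)=\rho_c/(n-1)>0$. In case (b), take a
minimum point of $V$. The Hessian of $V$ there has an eigenvalue
$\lambda\ge\sigma(V_c)/n>0$. Along a unit speed geodesic issuing in a
corresponding eigendirection,
$$V-V_c=\frac\lambda2s^2+o(s^2),\qquad Q=\lambda^2s^2+o(s^2).$$
Since $Q\le w(V)$ and $w(V_c)=0$, we obtain
$w'(V_c)\ge2\lambda\ge2\sigma(V_c)/n$. By \eqref{ode}, this says that
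$\sigma-n\xi\ge0$ at $V_c$. The claim now follows from \eqref{center}.

\medskip
{\bf Claim 2}: $\Xi\ge0$ on $[V_c,V_s)$.

\medskip
Suppose that $\Xi(v_2)<0$. By Claim 1, there is a largest
$v_1\in[V_c,v_2)$ with $\Xi(v_1)\ge0$. On $(v_1,v_2]$ we have $N=0$, so
$\beta$ is equal to a constant $\beta_0\ge1$ on $[v_1,v_2]$. The last
formula in \eqref{beta} gives $b(v_1)\le\beta_0<b(v_2)$. Hence
$\max\{b(v_1),1\}<\max\{b(v_2),1\}$, contrary to the hypothesis.

\medskip
By Claim 2, $N=\Xi/w$. Therefore $\chi'Q$ is bounded, and
$$\Xi-NQ=\Xi\Big(1-\frac{Q}{w}\Big)\ge0\qquad\text{a.e.\ on }M.$$
By Lemma \ref{conf}, this expression vanishes a.e. Since $Q<w$, it
follows that $\Xi=0$ on $(V_c,V_s)$. Then $N=0$, so that
$\beta\equiv1$, and \eqref{beta} gives $b\equiv1$. This contradicts
Lemma \ref{lb}.
\end{proof}

\noindent{\bf Conclusion of the proof of Theorem 1.2}. Let $(w,\chi)$
be the pair of Lemma \ref{slide}. The set $U=\{V>V_c\}$ is connected.
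By Lemma \ref{contact} and Proposition \ref{touch}, we have $Q=w(V)>0$
on $U$, and $D=0$ on $U\setminus\{V=V_s\}$. By continuity, $w(V_c)=0$.

The flow of the locally Lipschitz field $\nabla V/w(V)$ identifies $U$
with $(V_c,1)\times\Sigma$, where $\Sigma$ is compact and connected. By
\eqref{n2}, the level sets $\Sigma_v$ with $v\ne V_s$ are umbilic.
Their mean curvature is
$$H=\frac{\sigma-w'/2}{\sqrt w}=\frac{(n-1)\xi}{\sqrt w}.$$
So the induced metrics satisfy
$\partial_vg_{\Sigma_v}=2(\xi/w)g_{\Sigma_v}$ for $v\neq V_s$. The
short time flow across $\Sigma_{V_s}$ has bi-Lipschitz constant
arbitrarily close to $1$, so the two sides match. Thus
$$g=\frac{dv^2}{w(v)}+r(v)^2\,\bar g,\qquad \frac{r'}{r}=\frac{\xi}{w},$$
for a fixed metric $\bar g$ on $\Sigma$.

For $v>V_s$ we have $\xi/w=\frac{2v}{(n-2)(1-v^2)}$. After rescaling
$\bar g$, we therefore obtain
$$V^2=1-2\mu r^{2-n},\qquad g=\frac{dr^2}{V^2}+r^2\bar g,$$
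with a constant $\mu>0$. A plane tangent to $\Sigma$, with sectional
curvature $\bar K$ for $\bar g$, has sectional curvature
$(\bar K-V^2)/r^2$ for $g$. By (S1), this is $o(r^{-2})$, so
$\bar K=1$. The end of $M$ is simply connected, and hence
$(\Sigma,\bar g)$ is the unit sphere.

It remains to examine the center. We have $w\le C(v-V_c)$ near $V_c$,
while \eqref{xi} gives $\xi\ge vp/(n-1)$. So $r\to0$ as $v\to V_c$, and
the diameter of $\Sigma_v$ tends to zero. By Lemma \ref{basic}(iv),
every neighborhood of a minimum point of $V$ meets $\Sigma_v$ for all
$v>V_c$ close enough to $V_c$. Hence $\{V=V_c\}$ is a single point. It
follows that $M$ is diffeomorphic to $\mathbb R^n$, and that $O(n)$
acts on it by isometries preserving $V$. \qed

\medskip
\noindent{\bf Conclusion of the proof of Theorem 1.1}. By
Lemma \ref{lb}, the inequality \eqref{stiff} means that $b'\le0$. So
Theorem \ref{t2} applies. \qed

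\section{Static stars with soft equations of state}

We finish with the statements that involve the reverse of
\eqref{stiff}. Both rest on the following consequence of
Lemma \ref{lb}. If the reverse inequality holds on an interval
$(v_0,V_s)$, then $b$ is nondecreasing there, and therefore
\begin{equation}\label{soft}
b\le V_s<1\quad\text{on }[v_0,V_s).
\end{equation}

\noindent{\bf Proof of Theorem 1.3}. Suppose that $b\le1$ on
$[V_c,V_s)$, and take $\chi=\chi_0$ on all of $[V_c,1)$. By
\eqref{beta}, we have $N=0$, and inside the star
$$\Xi=\frac{\rho\,(1-b)}{(n-1)(1+v)}\ge0 .$$
Lemma \ref{conf} gives $b\equiv1$, which contradicts Lemma \ref{lb}.
The second assertion follows from the first and from \eqref{soft} with
$v_0=V_c$. \qed

\medskip
\noindent{\bf Proof of Corollary 1.1}. In case (i), the left side of
\eqref{stiff} is zero. In case (ii), it is equal to
$(1+p/\rho)/\gamma$, and $p/\rho$ increases with $p$ because
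$\gamma>1$. In both cases Theorem \ref{t1} applies. In case (iii), let
$v_0$ be the value of $V$ at which $p=p_0$. Then $b$ is nonincreasing
on $[V_c,v_0]$, and \eqref{soft} holds. So $\max\{b,1\}$ is
nonincreasing, and Theorem \ref{t2} applies. \qed

\begin{remark}
For the polytropes $p=\kappa\rho^\gamma$ the results combine as
follows. If $0<\gamma\le 2n/(n+2)$, there is no static star. If
$\gamma>2n/(n+2)$, every static star with
$p_c/\rho_c\le(n+2)\gamma/(2n)-1$ is spherically symmetric. When
$\gamma\ge4n/(n+2)$, this includes every star that obeys the dominant
energy condition $p\le\rho$.
\end{remark}

\end{document}
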